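\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\TT}{{\mathbb T}}
\newcommand{\re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Strongly exposed points via Green's formula]{Strongly exposed points
of the Bergman space via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Beneker and Wiegerinck
on strongly exposed points in the unit ball of the Bergman space $A^1$, and
in particular of the fact that normalized polynomials are strongly exposed.
The proof covers all integrable powers of $1-z$, as they conjectured.
\end{abstract}
\maketitle

\section{Introduction.}\label{S:intro}

A point on the unit sphere of a Banach space is strongly exposed if some
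functional supporting the ball at that point cuts off slices of arbitrarily
small diameter. For the Bergman space $A^1$ of the disc such points were
studied by Beneker and Wiegerinck \cite{bw}. Their main result
\cite[Corollary 3]{bw} concerns the functions of unit norm
\[
  f(z)=c\,g(z)\prod_{j=1}^m(1-\overline{z_j}z)^{\beta_j},\qquad \beta_j>-2,
\]
where the $z_j$ are distinct points of the unit circle and $g$ is a function
in the disc algebra without zeros on the circle. It says that $f$ is strongly
exposed if and only if each normalized power $(1-z)^{\beta_j}$ is, and that
this is the case when all $\beta_j>-1$. Normalized polynomials are therefore
strongly exposed. The exponents $-2<\beta\le-1$ were left as a conjecture.

The proof in \cite{bw} starts from a distance criterion, derived from a
theorem on the Hardy space of the ball in ${\mathbb C}^2$ \cite{w}. It goes
on to use the Bergman projection onto the Bloch space, the module structure
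of the space $(A^1)^\perp+C$, asymptotics for series of Gamma functions, and
a partition of unity. We know of no other proof in the literature.

Here we show directly that \emph{every} $f$ of the above form is strongly
exposed (Theorem~\ref{th:main}). We write down one function that vanishes on
the circle, differentiate it, and apply Green's formula. A normal families
argument does the rest. All the factors of $f$ are treated at once, and no
result of \cite{bw} is used. The proof is complete at the end of
section~\ref{S:products}. Section~\ref{S:distance} is a supplement, in which
Green's formula also gives the exact distance conjectured in \cite{bw}.

\section{The Bergman space and its annihilator.}\label{S:Bergman}

We write $D$ for the open unit disc, $\TT$ for the unit circle, $dA$ for area
measure divided by $\pi$, and $C$ for the space of continuous functions on
$\overline D$. The norm of $L^1(D,dA)$ is denoted by $\|\cdot\|$, and $A^1$ is
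the subspace of holomorphic functions. Two basic facts will be needed: the
polynomials are dense in $A^1$, and the unit ball of $A^1$ is a normal family
(see \cite[Chapter 1]{hkz}).

A function $f\in A^1$ of unit norm is {\sl strongly exposed} if there is a
functional $L$ with $L(f)=\|L\|=1$ such that $\|f_n\|\le1$ and $L(f_n)\to1$
together imply $\|f_n-f\|\to0$.

The {\sl annihilator} $(A^1)^\perp$ consists of the $\psi\in L^\infty(D)$ with
$\int_D h\overline\psi\,dA=0$ for all $h\in A^1$. The following way of
producing such functions is classical; a computation of the same kind occurs
in \cite[Lemma 4]{bw}. As usual, $\partial=\partial/\partial z$.

\begin{Lem}\label{lem:green}
Let $V\in C^1(D)$. If $V(z)\to0$ as $|z|\to1$ and $\partial V$ is bounded,
then $\partial V\in(A^1)^\perp$.
\end{Lem}

\begin{proof}
By density it is enough to test against a polynomial $h$. Then
$h\,\overline{\partial V}=\overline\partial(h\overline V)$, and Green's formula
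gives
\[
  \int_{|z|<r}h\,\overline{\partial V}\,dA
  =\frac1{2\pi i}\int_{|z|=r}h\overline V\,dz\longrightarrow0
  \qquad(r\uparrow1).\qedhere
\]
\end{proof}

\section{A sufficient condition for strong exposedness.}\label{S:criterion}

The only obstacle to strong exposedness is that the mass of a maximizing
sequence may escape to the circle. This principle underlies
\cite[Theorem 1]{bw}, and it is familiar in Teichm\"uller theory from
degenerating Hamilton sequences and the infinitesimal frame mapping criterion
\cite{eg,gl}. The Cauchy--Schwarz estimate below is also standard in that
theory. We rule out the escape of mass by a condition on a real part.

\begin{Prop}\label{prop:criterion}
Let $f\in A^1$ have unit norm and put $\varphi=f/|f|$. Suppose there is a
bounded function $W$ on $D$ such that
\[
  \varphi W\in(A^1)^\perp\qquad\text{and}\qquad
  \re W(z)\to1\quad\text{as }|z|\to1 .
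\]
Then $f$ is strongly exposed.
\end{Prop}

\begin{proof}
Let $L(h)=\int_Dh\overline\varphi\,dA$, so that $L(f)=\|L\|=1$. Suppose
$\|f_n\|\le1$ and $L(f_n)\to1$; then $\|f_n\|\to1$. It suffices to find a
subsequence that tends to $f$ in norm, since the same argument applies to
every subsequence. From $\bigl|a-|a|\bigr|^2=2|a|(|a|-\re a)$ and the
Cauchy--Schwarz inequality we get
\begin{equation}\label{eq:cs}
  \bigl\|f_n\overline\varphi-|f_n|\bigr\|^2
  \le2\|f_n\|\bigl(\|f_n\|-\re L(f_n)\bigr)\longrightarrow0 .
\end{equation}
Pass to a subsequence that converges locally uniformly, say to $h$. By
\eqref{eq:cs}, $h\overline\varphi=|h|$ almost everywhere. The meromorphic
function $h/f$ is thus nonnegative, so $h=tf$ for a constant $t\ge0$.

Both $f$ and $f_n$ are annihilated by $\varphi W$. Taking real parts and using
\eqref{eq:cs}, we obtain
\[
  \int_D|f|\re W\,dA=0,\qquad \int_D|f_n|\re W\,dA\longrightarrow0 .
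\]
The weight $1-\re W$ is bounded and tends to $0$ at the circle, and
$\|f_n\|\le1$. Hence locally uniform convergence is enough to pass to the
limit under the integral sign in
\[
  1=\lim_{n\to\infty}\int_D|f_n|(1-\re W)\,dA=t\int_D|f|(1-\re W)\,dA=t .
\]
So $f_n\to f$ pointwise and $\|f_n\|\to\|f\|$. Fatou's lemma, applied to
$|f_n|+|f|-|f_n-f|$, gives $\|f_n-f\|\to0$.
\end{proof}

\section{Products of the functions $(1-\overline{z_j}z)^{\beta_j}$.}
\label{S:products}

We now exhibit a function $W$ for the products of section~\ref{S:intro}. All
powers are principal branches, and the product may be empty.

\begin{Th}\label{th:main}
Let $g\in C$ be holomorphic in $D$ and without zeros on $\TT$. Let
$z_1,\dots,z_m\in\TT$ be distinct and let $\beta_1,\dots,\beta_m>-2$. Then
\[
  f(z)=c\,g(z)\prod_{j=1}^m(1-\overline{z_j}z)^{\beta_j},
\]
with $c$ chosen so that $\|f\|=1$, is strongly exposed in the unit ball of
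$A^1$.
\end{Th}

\begin{proof}
For functions on $D$, write $a\approx b$ if $a-b\to0$ uniformly as $|z|\to1$.
Put
\[
  \rho=1-|z|^2,\qquad u_j=\frac{\rho}{1-\overline{z_j}z}.
\]
Then $|u_j|\le2$, and $u_j$ tends to $0$ at every point of $\TT$ other than
$z_j$. Also $2\re u_j=|u_j|^2+\rho$. Therefore
\begin{equation}\label{eq:u}
  \re u_j\approx\tfrac12|u_j|^2,\qquad u_j\overline{u_k}\approx0\quad(j\ne k).
\end{equation}
Cauchy's estimate and the uniform continuity of $g$ show that
$\rho g'\approx0$. As $g$ is bounded away from $0$ near $\TT$, it follows that
\begin{equation}\label{eq:log}
  \rho\,\frac{zf'}{f}=\rho\,\frac{zg'}{g}+\sum_j\beta_j(\rho-u_j)
  \approx-\sum_j\beta_ju_j .
\end{equation}

The function $f$ has finitely many zeros in $D$. Take a smooth function $\chi$
that is $0$ near these zeros and $1$ near $\TT$. With $\varphi=f/|f|$ and real
constants $\lambda_j$ to be chosen, define
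\[
  V=-\chi\,z\rho\,(1+S)\,\varphi,\qquad S=\sum_j\lambda_j\overline{u_j}.
\]
Then $V$ is smooth on $D$ and $V\approx0$. Let
$W=\overline\varphi\,\partial V$, which is continuous on $D$. We have
\[
  \partial\rho=-\overline z,\qquad
  \partial(\rho\,\overline{u_j})
   =\frac{\partial(\rho^2)}{1-z_j\overline z}=-2\overline z\,\overline{u_j},
  \qquad \partial\varphi=\frac{f'}{2f}\,\varphi .
\]
So near $\TT$, by \eqref{eq:log} and \eqref{eq:u},
\begin{align*}
  W&=|z|^2(1+2S)-\rho(1+S)-\tfrac12(1+S)\,\rho\,\frac{zf'}{f}\\
   &\approx1+\sum_j\Bigl(2\lambda_j\overline{u_j}+\tfrac12\beta_ju_j
      +\tfrac12\beta_j\lambda_j|u_j|^2\Bigr).
\end{align*}
Thus $W$ is bounded, and $\varphi W=\partial V\in(A^1)^\perp$ by
Lemma~\ref{lem:green}. Using \eqref{eq:u} once more,
\[
  \re W\approx1+\tfrac14\sum_j\bigl((2\beta_j+4)\lambda_j+\beta_j\bigr)|u_j|^2 .
\]
Choose $\lambda_j=-\beta_j/(2\beta_j+4)$. Then $\re W\approx1$, and
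Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{Cor}\label{cor:poly}
Every polynomial of unit norm is strongly exposed in the unit ball of $A^1$,
and so is the normalized power $f_\beta=c_\beta(1-z)^\beta$ for every
$\beta>-2$.
\end{Cor}

\begin{proof}
Both are of the form in Theorem~\ref{th:main}. For a polynomial, the $z_j$ are
its zeros on $\TT$ and the $\beta_j$ are their multiplicities.
\end{proof}

This gives all of \cite[Corollary 3]{bw}. In particular the equivalence stated
there holds for all $\beta_j>-2$, because both of its sides are always true.

\section{The distance to $(A^1)^\perp+C$.}\label{S:distance}

Let $\theta=\arg(1-z)\in(-\frac\pi2,\frac\pi2)$ and
$\varphi_\beta=e^{i\beta\theta}$. With $c_\beta>0$ we have
$\varphi_\beta=f_\beta/|f_\beta|$ for $\beta>-2$. Denote by $d(\psi)$ the
$L^\infty$-distance from $\psi$ to $(A^1)^\perp+C$. Conjecture~1 of \cite{bw}
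predicts not only that $f_\beta$ is strongly exposed but also the value of
$d(\varphi_\beta)$ for $-2<\beta<0$; the lower bound is proved there. We obtain
this value for all $\beta>-2$.

The constant that appears is $\sin\alpha/\alpha$, where
$\alpha=(\beta+2)\pi/2$ is the angle produced at $z=1$ by the map
$(1-z)^{1+\beta/2}$. It is known from Friedrichs' work on domains with corners
\cite{f}. Related $L^1$ inequalities in angular regions are studied by Reich
\cite{r}.

\begin{Th}\label{th:distance}
Let $\beta>-2$, $\alpha=(\beta+2)\pi/2$ and $\kappa=\sin\alpha/\alpha$. Then
$\varphi_\beta-\kappa\varphi_{-2}$ belongs to $(A^1)^\perp+C$, and
\[
  d(\varphi_\beta)=|\kappa|
  =\frac2\pi\,\frac{|\sin(\frac{\beta\pi}2)|}{\beta+2}.
\]
\end{Th}

\begin{proof}
Put
\[
  M(\theta)=\int_{-\pi/2}^{\theta}\bigl(e^{i(\beta+2)s}-\kappa\bigr)\,ds,
  \qquad U=-2i(1-\overline z)M(\theta).
\]
The choice of $\kappa$ makes $M(\pm\frac\pi2)=0$. Since
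$\partial\theta=-1/(2i(1-z))$, we have
\[
  \partial U=e^{-2i\theta}M'(\theta)=\varphi_\beta-\kappa\varphi_{-2}.
\]
The function $U$ extends continuously to $\overline D$, with
\[
  U(e^{it})=-2i(1-e^{-it})\,M\bigl(\tfrac{t-\pi}2\bigr),\qquad0\le t\le2\pi .
\]
This vanishes to second order at both endpoints, so it is of class $C^1$ on
$\TT$. Hence $U_1(re^{it})=r^2U(e^{it})$ is of class $C^1$ on $\overline D$.
Now $\partial(U-U_1)\in(A^1)^\perp$ by Lemma~\ref{lem:green}, while
$\partial U_1\in C$. This proves the first assertion, and with it
$d(\varphi_\beta)=|\kappa|\,d(\varphi_{-2})$.

Clearly $d(\varphi_{-2})\le1$. For the reverse inequality we test against
$f_\gamma$ as $\gamma\downarrow-2$, following \cite[Proposition 1]{bw}. Since
$(1-z)^{-2}\notin A^1$, we have $f_\gamma(0)=c_\gamma\to0$, and the probability
measures $|f_\gamma|\,dA$ concentrate at $z=1$. So for $v\in C$,
\[
  \int_Df_\gamma\overline v\,dA
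  =\int_Df_\gamma\,\overline{(v-v(1))}\,dA+\overline{v(1)}f_\gamma(0)
  \longrightarrow0 .
\]
On the other hand,
\[
  \int_Df_\gamma\overline{\varphi_{-2}}\,dA
  =\int_D|f_\gamma|\,e^{i(\gamma+2)\theta}\,dA\longrightarrow1 .
\]
Thus $\int_Df_\gamma\overline{(\varphi_{-2}-\psi)}\,dA\to1$ for every
$\psi\in(A^1)^\perp+C$, and therefore $\|\varphi_{-2}-\psi\|_\infty\ge1$.
\end{proof}

\end{document}
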